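\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand\GL{{\operatorname{GL}}}
\newcommand\GU{{\operatorname{GU}}}
\newcommand\SL{{\operatorname{SL}}}
\newcommand\SU{{\operatorname{SU}}}
\newcommand\PSL{{\operatorname{PSL}}}
\newcommand\PSU{{\operatorname{PSU}}}
\newcommand\Sp{{\operatorname{Sp}}}
\newcommand\SO{{\operatorname{SO}}}
\let\al=\alpha
\let\eps=\varepsilon
\let\lam=\lambda
\let\si=\sigma

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The least dimension of a projective module of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

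\keywords{projective modules, $p$-vanishing characters, characters of defect zero}
\subjclass[2020]{20C15, 20C20, 20C30, 20C33}

\begin{abstract}
Let $G$ be a finite group with a non-zero projective module of dimension $d$
in characteristic $p$. We prove that $|G:O_{p'}(G)|\le d^{\,p+c}$ for an
absolute constant $c$. For no prime can the exponent be lowered below $p+1$.
If $p$ is odd, it suffices that $d$ be the degree of a character vanishing on
the $p$-singular elements. The proof rests on matching upper and lower
estimates, uniform in $p$, for the least such dimension in the alternating and
the classical groups. In particular, for fixed $p$ the smallest projective
module of a simple group $G$ of large rank has dimension $|G|^{1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. A character of $G$, possibly
reducible, is \emph{$p$-vanishing} if it is zero on every element of order
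divisible by $p$. Write $v_p(G)$ for the least degree of a $p$-vanishing
character, $d_p(G)$ for the least dimension of a non-zero projective
$\overline{\FF}_pG$-module, and $z_p(G)$ for the least degree of an irreducible
character of $p$-defect zero, if there is one. Then
$$|G|_p\le v_p(G)\le d_p(G)\le z_p(G).$$

Earlier work on these numbers has concentrated on the simple groups for which
the bound $|G|_p$ is attained. Malle and Weigel \cite{MW} settled this for the
projective cover of the trivial module. For groups of Lie type in
characteristic $p$, where all four numbers equal the degree of the Steinberg
character, Zalesski \cite{Za} and Pellegrini and Zalesski \cite{PZ} studied the
other projective modules and $p$-vanishing characters of that degree. Malle and
Zalesski \cite{MZ} then classified the projective modules of dimension $|G|_p$
for all simple groups, and the $p$-vanishing characters of that degree apart
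from the case of alternating groups at $p=2$. In \cite[\S3]{MZ} they point to
the determination of $z_p(G)$ as a harder problem.

Here we ask how large the three invariants really are. Away from the defining
characteristic, the only general lower bounds we know of are $|G|_p$ and the
least degree of a non-trivial character \cite{LS}. For a classical group of
dimension $n$ over $\FF_q$ both are $q^{O(n)}$, and for $A_n$ both are
$2^{O(n)}$. The true values turn out to be so much larger that they control the
order of an arbitrary finite group. This is our first main result.

\begin{thm}   \label{thm:A}
 There is an absolute constant $c$ with the following property. Let $G$ be a
 finite group, $p$ a prime and $\chi$ a character of $G$. Suppose that
 \begin{enumerate}
  \item[\rm(1)] $\chi$ is the character of a projective
   $\overline{\FF}_pG$-module; or
  \item[\rm(2)] $p>2$ and $\chi$ is $p$-vanishing.
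 \end{enumerate}
 Then $|G:O_{p'}(G)|\le\chi(1)^{p+c}$.
\end{thm}

This may be viewed as a polynomial form of Jordan's theorem for projective
modules. For every $p$ the exponent must be at least $p+1$, and~(2) does not
extend to $p=2$; see Remark~\ref{rem:sharp}.

Theorem~\ref{thm:A} is deduced, using the classification of finite simple
groups, from the following two results.

\begin{thm}   \label{thm:B}
 Let $n\ge5$ and let $p\le n$ be a prime. Then
 $$\Big(\frac{n}{128p}\Big)^{n/2}\le d_p(A_n)\le\Big(\frac{128n}{p}\Big)^{n/2}.$$
 If $p>2$ then the same bounds hold for $v_p(A_n)$.
\end{thm}

Now let $G$ be a simple classical group over $\FF_q$ with natural module of
dimension $n$, and let $p\nmid q$. We define two numbers $e$ and $\gamma$.
\begin{itemize}
 \item For $G=\PSL_n(q)$, resp.\ $\PSU_n(q)$, let $e$ be the order of $q$,
  resp.\ $-q$, in $\FF_p^\times$, and let $\gamma=1/2$.
 \item For $G$ symplectic or orthogonal, let $e$ be the order of the subgroup
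  $\langle q,-1\rangle$ of $\FF_p^\times$, and let $\gamma=1/4$.
\end{itemize}
Thus $|G|^{1/2}=q^{\gamma n^2+O(n)}$. Here and throughout, the constants implied
by $O(\,\cdot\,)$ are absolute. Let $\si_e(n)$ be the maximum of
$\sum_i\lam_i^2$ over the partitions $\lam$ of size at most $n$ with
$\lam_i-\lam_{i+1}<e$ for all $i\ge1$. For $1<e\le n$ one has
\begin{equation}   \label{eq:sigma}
 \si_e(n)=\tfrac23\sqrt{2(e-1)}\;n^{3/2}+O(en).
\end{equation}

\begin{thm}   \label{thm:C}
 Let $G$ be a simple classical group of dimension $n$ over $\FF_q$, and let $p$
 be a prime not dividing $q$.
 \begin{enumerate}
  \item[\rm(1)] If $e>1$ then each of $v_p(G)$, $d_p(G)$, $z_p(G)$ equals
   $q^{\gamma(n^2-\si_e(n))+O(n)}$.
  \item[\rm(2)] If $e=1$ then each of them equals $q^{\gamma n^2+O(n^{3/2})}$.
 \end{enumerate}
\end{thm}

In both theorems the lower bound is attained by a single irreducible
constituent. So we obtain the following, where the rank of $A_n$ means $n$.

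\begin{cor}   \label{cor:D}
 Fix a prime $p$, and let $G$ run over finite simple groups of rank tending to
 infinity. Then $d_p(G)=|G|^{1/2+o(1)}$. If the groups $G$ are not of Lie type
 in characteristic $p$, then moreover:
 \begin{enumerate}
  \item[\rm(a)] every irreducible $p$-Brauer character of $G$ occurs in the
   reduction of an irreducible character of degree $|G|^{1/2+o(1)}$;
  \item[\rm(b)] for $G$ of Lie type, the projective cover of the trivial module
   has dimension $|G|^{1/2+o(1)}$.
 \end{enumerate}
\end{cor}

We do not determine the best constants in Theorems~\ref{thm:A}
and~\ref{thm:B}, nor the second term of the exponent in Theorem~\ref{thm:C}(2).

Section~\ref{sec:prelim} contains the reduction lemmas. The alternating groups
are treated in Section~\ref{sec:alt}, by different arguments for $p>2$ and
$p=2$. For the classical groups we estimate character degrees in
Section~\ref{sec:deg}, prove the lower bound in Section~\ref{sec:lower}
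(Proposition~\ref{prop:lower}) and construct small characters of defect zero in
Section~\ref{sec:upper} (Proposition~\ref{prop:upper}). The proofs of the main
results are completed in Section~\ref{sec:main}.

\section{Preliminaries}   \label{sec:prelim}

We write $\chi|_H$ for restriction and $\chi^G$ for induction of characters.
A \emph{twisted character} of $G$ is the trace function of a non-zero complex
projective representation whose factor set $\al$ has finite order. We denote by
$b(\chi)$ the largest degree of an irreducible constituent of $\chi$.

Fix a prime $p$. For $p>2$ we call a twisted character \emph{admissible} if it
is $p$-vanishing. For $p=2$ we call it admissible if it is afforded by a
projective lattice over the twisted group ring $\cO_\al G$, where $\cO$ is the
ring of integers of a sufficiently large $2$-adic field. In that case
$\chi\bar\chi$ is the character of a projective $\cO G$-lattice, so $\chi$ is
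again $p$-vanishing. Set
\begin{align*}
 w(G)&=\min\{b(\chi)\mid \chi\text{ an admissible ordinary character of }G\},\\
 \delta(G)&=\min\{|G:H|\,b(\chi)\mid H\le G,\ \chi\text{ an admissible twisted
  character of }H\}.
\end{align*}
Clearly $\delta(G)\le w(G)\le d_p(G)$, and $w(G)\le v_p(G)$ if $p>2$.

\begin{lem}   \label{lem:closed}
 Admissibility is preserved by restriction, by multiplication with any twisted
 character, and by induction of ordinary characters. If $\chi$ is admissible,
 $N\lhd G$, and the factor set of $\chi$ is inflated from a normalised factor
 set of $G/N$, then the twisted character of $G/N$ on the $N$-fixed points is
 admissible or zero.
\end{lem}

\begin{proof}
The first assertion is standard. For the second, the value at $gN$ is
$|N|^{-1}\sum_{x\in N}\chi(gx)$, and every $gx$ is $p$-singular if $gN$ is.
For $p=2$ note that the $N$-fixed points of $\cO_\al G$ form a free
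$\cO_\al[G/N]$-module.
\end{proof}

\begin{lem}   \label{lem:w}
 \begin{enumerate}[\rm(a)]
  \item If $H\le G$ then $w(H)\le w(G)\le|G:H|\,w(H)$.
  \item Let $\chi$ be an admissible character of $G_1\times G_2$ and $\theta$
   an irreducible constituent of $\chi|_{G_1}$. Then
   $b(\chi)\ge\theta(1)w(G_2)$. In particular,
   $w(G_1\times G_2)\ge w(G_1)w(G_2)$.
 \end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by restriction and induction. In (b), the $\theta$-isotypic
part of $\chi$ is $\theta\otimes\eta$, where $\eta$ is the character on the
$G_1$-fixed points of $\chi\bar\theta$. By Lemma~\ref{lem:closed}, $\eta$ is
admissible.
\end{proof}

Part (a) of the next lemma is modelled on the supermultiplicativity of the
dimension of the projective cover of the trivial module \cite[Prop.~2.2]{MW}.
For a non-abelian simple group $L$, let $\ell(L)$ be the least degree greater
than $1$ of an irreducible twisted character of $L$.

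\begin{lem}   \label{lem:delta}
 \begin{enumerate}[\rm(a)]
  \item If $N\lhd G$ then $\delta(G)\ge\delta(N)\,\delta(G/N)$.
  \item If $L$ is a non-abelian simple group of order divisible by $p$, then
   $\delta(L)\ge\ell(L)$ and $\delta(L)^2\ge w(L)$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) Let $(H,\chi)$ attain the minimum $\delta(G)$, and put $M=H\cap N$. Let
$\theta$ be an irreducible constituent of $\chi|_M$ of largest degree, and $I$
its stabiliser in $H$. By Clifford theory, $\theta$ extends to a twisted
character $\hat\theta$ of $I$ whose factor set differs from that of $\chi$ by
one inflated from $I/M$. The $\theta$-isotypic part of $\chi|_I$ is
$\hat\theta\eta$, where $\eta$ is the twisted character of $I/M\cong IN/N$ on
the $M$-fixed points of $\chi|_I\cdot\overline{\hat\theta}$. It is admissible by
Lemma~\ref{lem:closed}. For each irreducible constituent $\eta_0$ of $\eta$,
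the twisted character $(\hat\theta\eta_0)^H$ is an irreducible constituent of
$\chi$. Hence
$$\delta(G)\ge|G:I|\,\theta(1)\,b(\eta)
  =|N:M|\,b(\chi|_M)\cdot|G:IN|\,b(\eta)\ge\delta(N)\,\delta(G/N).$$

(b) Let $(H,\chi)$ attain $\delta(L)$. If $H<L$ then $|L:H|>\ell(L)$. Let $H=L$.
As $L$ is perfect, it has at most one linear twisted character with a given
factor set. Since $\chi$ has a zero, it has a non-linear constituent, so
$b(\chi)\ge\ell(L)$. In either case $(\chi\bar\chi)^L$ is an admissible ordinary
character whose constituents have degree at most $|L:H|\,b(\chi)^2$.
\end{proof}

Let $a(G)$ be the product of the orders of those factors in a composition
series of $G$ which are $p'$-groups.

\begin{lem}   \label{lem:coprime}
 Let $O_{p'}(G)=1$, let $E$ be the layer of $G$, and write
 $E/Z(E)=L_1\times\cdots\times L_k$ with $L_i$ simple. Then $p$ divides every
 $|L_i|$, and $a(G)\le|G|_p^2\prod_i|\Out(L_i)|$.
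\end{lem}

\begin{proof}
Every finite group $X$ has a $p'$-subgroup of order at least $a(X)$. Indeed,
let $N$ be a minimal normal subgroup, and by induction let $Y/N$ be a
$p'$-subgroup of order at least $a(X/N)$. If $N$ is a $p'$-group, take $Y$.
Otherwise $a(X)=a(X/N)$, and we take a minimal supplement $K$ to $N$ in $Y$.
This is a $p'$-group because $K\cap N\le\Phi(K)$. A $p'$-subgroup of $\GL_m(p)$
has a base of size at most two \cite{HP}. So $a(X)\le p^{2m}$ for every
$X\le\GL_m(p)$.

No component of $G$ is a $p'$-group, so $p$ divides each $|L_i|$. Put
$V=O_p(G)/\Phi(O_p(G))$ and $C=C_G(V)\cap C_G(E/Z(E))$. A $p'$-element of $C$
centralises $F^*(G)=O_p(G)E$, so it lies in $O_p(G)$ and is trivial. Thus
$a(C)=1$. Next, $a(G/C_G(V))\le|V|^2$. Finally, $C_G(V)/C$ has a normal series
whose factors are $\prod_i L_i$, a subgroup of $\prod_i\Out(L_i)$, and a
subgroup of $S_k\le\GL_k(p)$. As $|V|p^k\le|G|_p$, the lemma follows.
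\end{proof}

For a partition $\lam$ put $\|\lam\|=\sum_i\lam_i^2$. We say that $\lam$ has
\emph{steps at most $g$} if $\lam_i-\lam_{i+1}\le g$ for all $i\ge1$, where
$\lam$ is continued by zeros. This property is preserved under the union
$\lam\cup\mu$ of multisets of parts. The sum $\lam+\mu$ is taken part by part.

\begin{lem}   \label{lem:part}
 Let $e>1$ and $g=e-1$.
 \begin{enumerate}[\rm(a)]
  \item If $|\lam|\le n$ and $\lam$ has steps at most $g$, then
   $\|\lam\|\le n\min\{\sqrt{2gn},\,(n+g)/2\}$.
  \item Let $\mu$ have steps at most $e$, and let $\mu^-$ be $\mu$ with its
   first column deleted. Then $\mu\cup\mu^-$ has steps at most $g$.
  \item If $\si_e(n)>100n$, there is a partition
   $\kappa=(b+(k-1)g,\ldots,b+g,b)$ with $1\le b\le g$, $\kappa_1\ge50$,
   $|\kappa|\le n-50k$ and $\|\kappa\|\ge\si_e(n)-102n$.
 \end{enumerate}
\end{lem}

\begin{proof}
(a) We have $n\ge\sum_{i\ge0}\max\{\lam_1-ig,0\}$, and this sum is at least
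$\lam_1^2/2g$ and at least $2\lam_1-g$. Now use $\|\lam\|\le n\lam_1$.

(b) We need, below each non-zero part $a$, a part or zero in $[a-g,a-1]$. If $a$
is a part of $\mu$, take $a-1$. Otherwise $a+1$ is a part of $\mu$, and we take
the next smaller part of $\mu$, or zero.

(c) Choose the real number $x$ so that the numbers $x_i=\max\{x-(i-1)g,0\}$ have
sum $n$. Let $\lam$ be as in (a), and let $j$ be least with $\lam_j\ge x_j$.
Then $\lam_i\ge x_i$ for all $i\ge j$. As $\lam_i+x_i$ is weakly decreasing,
$$\sum_i(\lam_i^2-x_i^2)\le(\lam_j+x_j)\sum_i(\lam_i-x_i)\le0.$$
Thus $\si_e(n)\le\sum x_i^2\le xn$, and so $x>100$. Put
$\kappa_i=\max\{\lfloor x_i\rfloor-50,0\}$. Then $0\le x_i-\kappa_i\le51$, and
the assertions follow.
\end{proof}

This proof also shows that $\si_e(n)=\sum x_i^2+O(n)$. For $e\le n$ we have
$x=\sqrt{2gn}+O(g)$ and $\sum x_i^2=x^3/3g+O(x^2)$, which
gives~\eqref{eq:sigma}.

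\section{Alternating groups}   \label{sec:alt}

We work with $S_n$, whose irreducible characters are denoted $\chi^\lam$. We
use the abacus and the Murnaghan--Nakayama rule as in \cite[Ch.~2]{JK}, and the
inequality $m!\ge(m/3)^m$.

\subsection{The lower bound for $p>2$}
The \emph{Durfee size} of $\lam$ is the largest $k$ with $\lam_k\ge k$.

\begin{lem}   \label{lem:durfee}
 Let $p>2$, $n\ge1$, and let $\chi$ be a $p$-vanishing character of $S_n$. Then
 $\chi$ has a constituent $\chi^\lam$ such that $\lam$ has Durfee size at least
 $\sqrt{n/2p}$.
\end{lem}

\begin{proof}
We identify constituents with partitions. Let $k$ be the largest Durfee size of
a constituent of $\chi$. Let $\kappa$ be the self-conjugate partition whose
diagonal hooks have arm lengths $0,p,\ldots,(k-1)p$. The set
$\{\kappa_i-i\mid i\ge1\}$ arises from the negative integers by adding
$0,p,\ldots,(k-1)p$ and removing $-1,-1-p,\ldots,-1-(k-1)p$. So $\kappa$ is a
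$p$-core, and it has one addable rim $p$-hook for each residue modulo~$p$. The
hook for the residue $0$ lies in the first row and the hook for $-1$ lies in the
first column. Each of the others moves a bead from a negative to a non-negative
position, and so contains the node $(k+1,k+1)$.

Among the constituents of Durfee size $k$ choose $\lam$ such that
$\mu=\lam\cap\kappa$ has as many nodes as possible. We claim that the first row
and the first column of $\lam$ have length at most $pk$.

Suppose not. As $\kappa_1=(k-1)p+1$, a rim $p$-hook can then be added to $\mu$
inside $\lam$. In particular $m=|\mu|+p\le n$. For $\nu\vdash m$ let $a_\nu$ be
the multiplicity of $\chi^\nu$ in $\chi|_{S_m}$. It is positive exactly when
$\nu$ is contained in a constituent of $\chi$. Since $\chi|_{S_m}$ vanishes on
all permutations having a $p$-cycle, the Murnaghan--Nakayama rule gives
\begin{equation}   \label{eq:MN}
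 \sum_R(-1)^{\operatorname{leg}(R)}a_{\mu\sqcup R}=0,
\end{equation}
where $R$ runs over the rim $p$-hooks addable to $\mu$. At least one term is
non-zero.

Consider a non-zero term. Then $\mu\sqcup R$ lies in a constituent, which has
Durfee size $k$ because $\mu$ has. So $(k+1,k+1)\notin R$, and by the choice of
$\lam$ the hook $R$ does not meet $\kappa$. The union of the diagrams $\kappa$
and $\mu\sqcup R$ is a diagram, so $R$ is addable to $\kappa$. Hence $R$ lies in
the first row or in the first column, and its leg length is $0$ or $p-1$. As $p$
is odd, all non-zero terms in \eqref{eq:MN} are positive. This contradiction
proves the claim.

Every node of $\lam$ lies in its first $k$ rows or its first $k$ columns, so
$n\le2pk^2$.
\end{proof}

\begin{prop}   \label{prop:odd}
 If $p>2$ then $w(S_n)^2\ge n!/(18p)^n\ge(n/54p)^n$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $\chi$ be
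$p$-vanishing. By Lemma~\ref{lem:durfee} there is $k$ with $n/2p\le k^2\le n$
such that $\chi|_{S_{k^2}}$ contains the character $\theta$ labelled by the
$k\times k$ square. The hook lengths of this square have mean $k$, so
$\theta(1)\ge(k^2)!/k^{k^2}\ge(k/3)^{k^2}$. By Lemma~\ref{lem:w}(b), applied to
$S_{k^2}\times S_{n-k^2}$,
$$b(\chi)^2\ge\Big(\frac{n}{18p}\Big)^{k^2}\frac{(n-k^2)!}{(18p)^{n-k^2}}
  \ge\frac{n!}{(18p)^n}.\qedhere$$
\end{proof}

\subsection{The lower bound for $p=2$}
For even $n$ the sum of all hook characters of $S_n$ is $2$-vanishing of degree
$2^{n-1}$, see \cite[\S6.2]{MZ}. So projectivity has to be used. We do this by
passing to a double cover. The operator $A$ below is a spin analogue of a
Jucys--Murphy element, as in \cite{Se}.

\begin{lem}   \label{lem:spin}
 Let $p=2$, $n\ge4$, let $\Phi$ be the character of a projective module of
 $S_n$, and let $t$ be a $3$-cycle. Then $\Phi(t)\le\Phi(1)/(n-2)$.
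\end{lem}

\begin{proof}
Consider the Clifford algebra with anticommuting generators $y_1,\ldots,y_n$ of
square $1$. The elements $u_i=(y_i-y_n)/\sqrt2$, $i<n$, together with $z=-1$
generate a double cover $\tilde S_n$ of $S_n$. We have $u_i^2=1$ and
$u_iu_j+u_ju_i=1$ for $i\ne j$. So $zu_iu_j$ is a lift of order $3$ of a
$3$-cycle.

The groups $S_n$ and $\tilde S_n$ have the same simple modules in
characteristic~$2$. By Brauer reciprocity, $\tilde S_n$ has a projective
character $\Phi+\Psi$ with $\Psi(z)=-\Psi(1)$. It vanishes at $zx$ for every $x$
of odd order, so $\Psi(x)=\Phi(x)$ for such $x$. Hence $\Psi(1)=\Phi(1)$ and
$\Psi(u_iu_j)=-\Phi(t)$ for $i\ne j$. In a unitary representation affording
$\Psi$, the operator $A=\sum_{i<n}u_i$ is Hermitian. Therefore
$$0\le\operatorname{tr}(A^2)=(n-1)\Phi(1)-(n-1)(n-2)\Phi(t).\qedhere$$
\end{proof}

\begin{prop}   \label{prop:two}
 If $p=2$ and $n\ge4$ then $w(S_n)^2\ge(n/18)^n$.
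\end{prop}

\begin{proof}
By Lemma~\ref{lem:spin}, every projective character has a constituent with
$\chi^\lam(t)/\chi^\lam(1)\le1/(n-2)$. Let $c(x)$ and $h(x)$ be the content and
the hook length of a node $x$ of $\lam$. The class sum of the $3$-cycles acts on
the corresponding module by the scalar
$$\frac{n(n-1)(n-2)}{3}\cdot\frac{\chi^\lam(t)}{\chi^\lam(1)}
  =\sum_xc(x)^2-\binom n2.$$
So $\sum c(x)^2\le n^2$. By \cite[I.1, Ex.~5]{Mac},
$\sum h(x)^2=n^2+\sum c(x)^2\le2n^2$. Hence $\prod h(x)^2\le(2n)^n$, and
$\chi^\lam(1)^2\ge(n!)^2/(2n)^n\ge(n/18)^n$.
\end{proof}

\subsection{The upper bound}

\begin{prop}   \label{prop:altup}
 If $p\le n$ then $d_p(S_n)\le(128n/p)^{n/2}$.
\end{prop}

\begin{proof}
Let $k$ be least with $m=(p-1)k(k+1)/2\ge n$. Then $k\ge2$ and
$(p-1)k(k-1)<2n$, so $k^2\le8n/p$. The partition
$\kappa=(k(p-1),\ldots,2(p-1),p-1)$ of $m$ is a $p$-core. So
$\chi^\kappa|_{S_n}$ is a projective character, of degree at most $k^m$. Finally
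$k^{m-n}\le k^{(p-1)k}\le2^{(p-1)k(k-1)}\le4^n$.
\end{proof}

\section{Character degrees of classical groups}   \label{sec:deg}

We write $\GL_m(-q)$ for $\GU_m(q)$, and $\SO$ for the rational points of the
connected orthogonal group. Let $H$ be one of $\GL_n(\eps q)$ with $\eps=\pm1$,
$\Sp_n(q)$ or $\SO_n^{(\pm)}(q)$, with $e$ and $\gamma$ as in the introduction.
Let $H^*$ be the dual group. For semisimple $x\in H^*$ let $C(x)$ be the group
of rational points of the connected centraliser of $x$. It is a direct product
of \emph{factors} of two kinds \cite[\S1]{FS}:
\begin{enumerate}
 \item[(A)] groups $\GL_m(Q)$ with $Q=\pm q^f$, where $Q=(\eps q)^f$ if
  $H=\GL_n(\eps q)$;
 \item[(B)] if $\gamma=1/4$, at most two groups $\Sp_{2m}(q)$, $\SO_{2m+1}(q)$
  or $\SO_{2m}^\pm(q)$.
\end{enumerate}

The maximal tori $T_w$ of a factor are labelled by elements $w$ of a group $W$.
In case~(A), $W=S_m$, and a cycle of length $k$ contributes a cyclic group of
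order $|Q^k-1|$. In case~(B), $W$ is the group of signed permutations of $m$
letters, and a cycle of length $k$ and sign $\eta$ contributes a cyclic group of
order $q^k-\eta$. For $\SO_{2m}^\pm(q)$, only those $w$ whose cycle signs have
product $\pm1$, respectively, label tori. The \emph{type} of $T_w$ is the
(signed) cycle type of $w$.

The unipotent characters are labelled by partitions in case~(A) and by symbols
in case~(B); see \cite[\S13.8]{Ca}. Let $z_1\ge\cdots\ge z_t$ be the entries of
both rows of a symbol, and put $\zeta_j=z_j-\lfloor(t-j)/2\rfloor$. These
numbers are non-negative, and their sum is the rank $m$. A shift of the symbol
only appends zeros to them.

\begin{lem}   \label{lem:unip}
 Let $\psi$ be a unipotent character of a factor $C$. Then
 $\psi(1)/|C|_{q'}$ equals $|Q|^{-\|\mu\|/2+O(m)}$ in case {\rm(A)}, where $\mu$
 labels $\psi$, and $q^{-\sum\zeta_j^2+O(m)}$ in case {\rm(B)}.
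\end{lem}

\begin{proof}
We use the degree formulas in \cite[\S13.8]{Ca}. In case (A) the quotient is
$|Q|^{\sum(i-1)\mu_i}/\prod_h|Q^h-1|$, the product being over the hook lengths of
$\mu$. These have sum $\sum(i-1)\mu_i+(\|\mu\|+m)/2$, whence the claim.

In case (B) take the symbol $(X,Y)$ to be reduced, so that $t\le2m+1$. Up to a
factor $2^{O(t)}$ the quotient is
$$\frac{\prod_{x>x'}(q^x-q^{x'})\prod_{y>y'}(q^y-q^{y'})\prod_{x,y}(q^x+q^y)}
  {q^{c_t}\prod_j\prod_{i=1}^{z_j}(q^{2i}-1)},\qquad
  c_t=\binom{t-2}2+\binom{t-4}2+\cdots,$$
with $x,x'\in X$ and $y,y'\in Y$. Replacing each bracket by its leading power of
$q$ changes this by a factor $2^{O(t)}$, because the products
$\prod_{i\ge1}(1\pm2^{-i})$ converge. The resulting exponent of $q$ is
$\sum_j(t-j-1-z_j)z_j-c_t$. It is zero when all $\zeta_j$ vanish, and hence in
general it equals
$$\sum_j\big(t-j-1-2\lfloor(t-j)/2\rfloor-\zeta_j\big)\zeta_j
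  =-\sum_j\zeta_j^2+O(m).\qedhere$$
\end{proof}

To each $\phi\in\Irr(W)$ we attach a partition $\nu(\phi)$. In case (A), if
$\phi=\chi^\mu$, it is the union of $f/2\gamma$ copies of $\mu$. In case (B), let
$\phi$ be labelled by the bipartition $(\al,\beta)$. Choose $\beta$-sets $X,Y$
for $\al,\beta$, with $|X|=|Y|$ for $\SO_{2m}^\pm(q)$ and $|X|=|Y|+1$ otherwise.
Then $\nu(\phi)$ is the partition with $\beta$-set $2X\cup(2Y+1)$. This is a
bijection from $\Irr(W)$ onto the partitions of $2m$ with empty $2$-core.

Let $W(x)$ be the product of the groups $W$ over the factors of $C(x)$. For
$\phi\in\Irr(W(x))$ let $\nu(\phi)$ be the union of the partitions attached to
its components, so that $|\nu(\phi)|\le n$. Put
$$R_{x,\phi}=\frac1{|W(x)|}\sum_w\phi(w)R_{T_w}^H(x),$$
where $R_T^H(x)$ is the Deligne--Lusztig character and $w$ runs over the
elements of $W(x)$ which label tori.

\begin{prop}   \label{prop:deg}
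 If $\rho\in\Irr(H)$ and $(\rho,R_{x,\phi})\ne0$, then
 $\rho(1)=q^{\gamma(n^2-\|\nu(\phi)\|)+O(n)}$.
\end{prop}

\begin{proof}
Lusztig's Jordan decomposition \cite[Thm.~4.23]{Lu84}, \cite{Lu88} attaches to
$\rho$ the sum $\psi^+$ of a $C_{H^*}(x)$-orbit of unipotent characters of
$C(x)$, such that
$$\rho(1)=|H^*:C_{H^*}(x)|_{q'}\,\psi^+(1)\quad\text{and}\quad
  (\rho,R_T^H(x))=\pm(\psi^+,R_T^{C(x)}(1)),$$
with a sign independent of $T$. Here $|C_{H^*}(x):C(x)|\le2$. So some member
$\psi$ of the orbit is not orthogonal to $\sum_w\phi(w)R_{T_w}^{C(x)}(1)$.

On a factor of kind (A) this means that $\psi$ and $\phi$ have the same label.
On a factor of kind (B) it implies that the symbol of $\psi$ lies in the family
of $\phi$ \cite[Thm.~4.23]{Lu84}. That is, after a shift it has the same
multiset of entries as $(X,Y)$. The $j$th largest element of $2X\cup(2Y+1)$ is
then $2z_j$ or $2z_j+1$, so the $j$th part of the attached partition differs
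from $2\zeta_j$ by at most~$1$. Now Lemma~\ref{lem:unip} gives
$\psi(1)/|C(x)|_{q'}=q^{-\gamma\|\nu(\phi)\|+O(n)}$. As
$|H^*|_{q'}=q^{\gamma n^2+O(n)}$, the result follows.
\end{proof}

\section{The lower bound for classical groups}   \label{sec:lower}

Let $p\nmid q$. For $p>2$ call a partition \emph{good} if it is a union of
partitions of the following two sorts: those with steps at most $e-1$, and
$e$-fold unions $\mu\cup\cdots\cup\mu$ where $\mu$ has steps at most $e$. For
$p=2$ call it good if it has steps at most~$3$. A union of good partitions is
good.

Let $C$ be a factor of $C(s)$ for some semisimple $s\in H^*$. Let $V_C$ be the
complex vector space whose basis is the set of types $[T]$ of maximal tori $T$
of $C$. For a $p$-element $t\in C$ we define $W(t)$ and $\nu(\phi)$ as above,
using the connected centraliser of $t$ in $C$. For $\phi\in\Irr(W(t))$ put
$$F_{t,\phi}=\frac1{|W(t)|}\sum_w\phi(w)[T_w]\in V_C,$$
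where $T_w$ is regarded as a torus of $C$. The expansion of partitions used in
the next proof refines the $e$-$p$-adic expansion familiar from the
cross-characteristic representation theory of $\GL_n(q)$, see \cite{BDK}.

\begin{lem}   \label{lem:span}
 The space $V_C$ is spanned by the $F_{t,\phi}$ for which $t\in C$ is a
 $p$-element and $\nu(\phi)$ is good.
\end{lem}

\begin{proof}
We write $\pi_k$ for power sums and $s_\lam$ for Schur functions. For a set of
variables $U$, let $U^d$ be the set of their $d$th powers.

(A) Let $C=\GL_m(Q)$. The order $e_0$ of $Q$ modulo $p$ divides $e$ and $p-1$.
For $a\ge0$ and $d=e_0p^a$, consider the elements
$\xi\in\overline{\FF}_q^\times$ of order $|Q^d-1|_p$. This order is at least
$p^{a+1}$ and increases strictly with $a$. So under $\xi\mapsto\xi^Q$ these
elements fall into orbits of length $d$, and there are at least $(p-1)/e_0$
orbits.

Let $\lam\vdash m$. Write each difference $\lam_i-\lam_{i+1}$ as
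$c+e_0\sum_ac_ap^a$ with $0\le c<e_0$ and $0\le c_a<p$. Then split each $c_a$
into $(p-1)/e_0$ non-negative summands, each at most $e_0$. This gives
\begin{equation}   \label{eq:expand}
 \lam=\mu^0+\sum_{j\ge1}d_j\mu^j,
\end{equation}
where $\mu^0$ has steps at most $e_0-1$, the other $\mu^j$ have steps at most
$e_0$, and the $d_j$ are the lengths of pairwise distinct orbits as above. Let
$t\in C$ have the eigenvalue $1$ with multiplicity $|\mu^0|$, and each member of
the $j$th orbit with multiplicity $|\mu^j|$. Its centraliser is
$\GL_{|\mu^0|}(Q)\times\prod_j\GL_{|\mu^j|}(Q^{d_j})$. Let
$\phi=\chi^{\mu^0}\otimes\chi^{\mu^1}\otimes\cdots$.

The partition $\nu(\phi)$ is good. Indeed, if $e_0<e$ it has steps at most
$e-1$. If $e_0=e$, the number of copies of $\mu^j$ is a multiple of $e$ for
$j\ge1$; for $p=2$ all steps are then at most~$1$.

Identify $V_C$ with the symmetric functions of degree $m$ in $U$, by sending a
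type with cycle lengths $k_i$ to $\prod\pi_{k_i}$. A $k$-cycle for
$\GL_{|\mu^j|}(Q^{d_j})$ is a $kd_j$-cycle for $C$. So Frobenius' formula gives
$$F_{t,\phi}=s_{\mu^0}(U)\prod_js_{\mu^j}(U^{d_j}).$$
By \eqref{eq:expand} this is $s_\lam$ plus a combination of Schur functions with
lexicographically smaller labels. As $\lam$ varies we obtain a basis of $V_C$.

(B) Let $C$ be of kind (B). If $p>2$, put $h=e/2$ and define $\eta=\pm1$ by
$q^h\equiv\eta\pmod p$; note that $h$ is odd if $\eta=1$. If $p=2$, put $h=2$
and $\eta=1$. For $d=hp^a$, consider the elements $\xi$ of order $|q^d-\eta|_p$.
If $\eta=-1$, the orbit of $\xi$ under $\xi\mapsto\xi^q$ has length $2d$ and
contains $\xi^{-1}$. If $\eta=1$, it has length $d$ and does not contain
$\xi^{-1}$; for $p=2$ this is because $|q^d-1|_2$ does not divide $q^{d/2}+1$.
So the orbits under $\xi\mapsto\xi^q$ and inversion have length $2d$, and there
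are at least $(p-1)/e$ of them. Such an orbit of eigenvalues, taken with
multiplicity $m'$, contributes $\GL_{m'}(\eta q^d)$ to the centraliser. A
$k$-cycle for that group is a cycle of length $kd$ and sign $\eta^k$ for $C$.

Let $V$ be the space of functions of degree $m$ which are symmetric in each of
two sets of variables $U_1,U_2$. It has the basis
$\prod_i(\pi_{k_i}(U_1)+\eta_i\pi_{k_i}(U_2))$, indexed by the signed cycle
types $(k_i,\eta_i)_i$. We map $V$ onto $V_C$ by sending a basis element to its
type if that labels a torus of $C$, and to zero otherwise. In this basis,
$|W|^{-1}\sum_w\phi(w)[w]=s_\al(U_1)s_\beta(U_2)$ when $\phi$ has label
$(\al,\beta)$ and $[w]$ is the element indexed by the type of $w$; see
\cite[Ch.~I, App.~B]{Mac}.

Let $\lam\vdash2m$ have empty $2$-core. As in \eqref{eq:expand} we may write
$\lam=\mu^0+\sum_j2d_j\mu^j$, where $\mu^0$ has steps at most $2h-1$, the other
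$\mu^j$ have steps at most $e$, and the $2d_j$ are lengths of distinct orbits.
The parts of $\mu^0$ and $\lam$ agree modulo $2$, so $\mu^0$ has empty $2$-core.
Let $(\al,\beta)$ be the bipartition to which it is attached, and put
$$F_\lam=s_\al(U_1)s_\beta(U_2)\prod_js_{\mu^j}(U_1^{d_j},\eta U_2^{d_j})\in V.$$

We show that the $F_\lam$ form a basis of $V$. Choose a complex number $\omega$
with $\omega^h=\eta$, so that $\omega^{d_j}=\eta$ for all $j$. Let $\Theta$ be
the injective linear map which sends $s_\al(U_1)s_\beta(\omega U_2)$ to
$\pm s_\nu(U)$, where $\nu$ is attached to $(\al,\beta)$. The sign is that of
the permutation which sorts the sequence $(2X,2Y+1)$, for decreasing
$\beta$-sets $X,Y$ of fixed large sizes. Multiplying an alternant by $\pi_k$
adds $k$ to one of its exponents, in all possible ways. Hence $\Theta$ turns
multiplication by $\pi_k(U_1)+\omega^k\pi_k(U_2)$ into multiplication by
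$\pi_{2k}(U)$. So $\Theta(F_\lam)$ is a non-zero multiple of
$s_{\mu^0}(U)\prod_js_{\mu^j}(U^{2d_j})$, which has leading term $s_\lam$. Thus
the $F_\lam$ are independent, and their number is $\dim V$.

Finally, let $t\in C$ have the $j$th orbit of eigenvalues with multiplicity
$|\mu^j|$, and all other eigenvalues equal to $1$. Let $\phi$ have the labels
$(\al,\beta),\mu^1,\mu^2,\ldots$ Then $F_\lam$ maps to $F_{t,\phi}$. The
partition $\nu(\phi)$ is the union of $\mu^0$ and $2d_j$ copies of each $\mu^j$,
so it is good. Such a $t$ exists unless $C=\SO_{2m}^\pm(q)$, $\mu^0$ is empty
and $\prod_j\eta^{|\mu^j|}$ is not the sign of $C$. In that case $F_\lam$ maps
to zero.
\end{proof}

\begin{prop}   \label{prop:lower}
 Let $G$ be a simple classical group of dimension $n$ over $\FF_q$, let
 $p\nmid q$, and let $\chi$ be a $p$-vanishing character of $G$. Then there is
 a good partition $\nu$ with $|\nu|\le n$ such that
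 $$b(\chi)\ge q^{\gamma(n^2-\|\nu\|)-O(n)}.$$
\end{prop}

\begin{proof}
We may assume that $n\ge10$. The group $G$ contains $\SL_{n-1}(q)$ if it is
linear and $\SU_{n-1}(q)$ if it is unitary. Otherwise it contains $\Sp_{n-2}(q)$,
or $\Omega_m(q)$ with $qm$ odd and $m\in\{n-1,n\}$. Restrict $\chi$ to this
subgroup and induce it to the corresponding group $H=\GL$, $\GU$, $\Sp$ or $\SO$.
This increases $b(\chi)$ by a factor of at most $q+1$, and $n^2$ changes by
$O(n)$. So it suffices to treat a $p$-vanishing character $\chi$ of a group $H$
as in Section~\ref{sec:deg} which is not orthogonal of even dimension.

Let $T\le H^*$ be a maximal torus, $s\in T$ a $p'$-element and $t\in T$ a
$p$-element. By the character formula \cite[Thm.~7.2.8]{Ca}, $R_T^H(st)$ and
$R_T^H(s)$ agree on $p$-regular elements. Hence
\begin{equation}   \label{eq:twist}
 (\chi,R_T^H(st))=(\chi,R_T^H(s)).
\end{equation}
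The regular character is a linear combination of Deligne--Lusztig characters,
and $\chi(1)\ne0$. So we can fix a $p'$-element $s$ such that the function
$T\mapsto(\chi,R_T^H(s))$ on the maximal tori of $C(s)$ is non-zero.

This function depends only on the types of $T$ in the factors of $C(s)$. Indeed,
tori of the same types are conjugate in $C(s)$, except possibly in a factor
$\SO_{2m}^+(q)$. Such a factor occurs only when $H^*$ is orthogonal of odd
dimension, and then $C_{H^*}(s)$ induces the full orthogonal group on it. We
thus obtain a non-zero linear form $\Lambda$ on $\bigotimes_CV_C$, where $C$
runs over the factors of $C(s)$.

By Lemma~\ref{lem:span}, $\Lambda$ is non-zero on some
$\bigotimes_CF_{t_C,\phi_C}$ with all $\nu(\phi_C)$ good. Put $t=\prod t_C$ and
$\phi=\bigotimes\phi_C$. As $s$ and $t$ commute and have coprime orders, $C(st)$
is the connected centraliser of $t$ in $C(s)$. By \eqref{eq:twist},
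$$(\chi,R_{st,\phi})=\Lambda\Big(\bigotimes_CF_{t_C,\phi_C}\Big)\ne0.$$
So Proposition~\ref{prop:deg} applies to some constituent of $\chi$, with the
good partition $\nu=\nu(\phi)$.
\end{proof}

\section{Small characters of defect zero}   \label{sec:upper}

\begin{prop}   \label{prop:upper}
 Let $G$ be a simple classical group of dimension $n$ over $\FF_q$, and let
 $p\nmid q$. Then $z_p(G)\le q^{\gamma(n^2-\si_e(n))+O(n)}$.
\end{prop}

\begin{proof}
By results of Michler and Willems, every simple group of Lie type has a
character of $p$-defect zero (see \cite[Cor.~2]{GO}). Its degree is less than
$|G|^{1/2}$. So we may assume that $\si_e(n)>100n$. Then $e>1$ and $p>2$. Let
$\kappa$, $b$ and $k$ be as in Lemma~\ref{lem:part}(c), and let $H$ be the group
of Section~\ref{sec:deg} with $G=H'/Z(H')$.

We construct a semisimple $x\in H^*$ with connected centraliser $T\times C$,
where $T$ is a torus of order prime to $p$ and $C$ is a single factor. The
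element $x$ will be the $|Z(H)|$th power of an element of $T$. We also construct
a unipotent character $\psi$ of $C$ of $p$-defect zero with
\begin{equation}   \label{eq:psi}
 \psi(1)/|C|_{q'}=q^{-\gamma\|\kappa\|+O(n)}.
\end{equation}
By Jordan decomposition, $(x,\psi)$ gives $\rho\in\Irr(H)$ of degree
$|H^*:T\times C|_{q'}\,\psi(1)=q^{\gamma(n^2-\|\kappa\|)+O(n)}$. This character
has $p$-defect zero and is trivial on $Z(H)$. So any constituent of $\rho|_{H'}$
is as required.

Let first $H=\GL_n(Q)$ with $Q=\eps q$. The partition $\kappa$ has the $\beta$-set
$\{b,b+e,\ldots,b+(k-1)e\}$, so it is an $e$-core. Hence it labels a unipotent
character $\psi$ of $C=\GL_{|\kappa|}(Q)$ of $p$-defect zero, and \eqref{eq:psi}
holds by Lemma~\ref{lem:unip}. Put $l=n-|\kappa|\ge50$. Let $T\le\GL_l(Q)$ be of
type $(l)$ if $e\nmid l$. Otherwise let it be of type $(l-a,a)$, where
$a\in\{7,8\}$ and $e\nmid a$. Then $p\nmid|T|$. Let $y$ be a product of
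generators of the cyclic factors of $T$, and $x=y^{q-\eps}$. On a cycle of length
$j\ge7$ the eigenvalues of $x$ have order $|Q^j-1|/(q-\eps)>q^{j/2}+1$, so they
form an orbit of length $j$. Thus $x$ has centraliser $T\times C$.

Now let $H$ be symplectic or orthogonal, of rank $r$. Let $h=e/2$ and
$q^h\equiv\eta=\pm1\pmod p$, and put $a=\lfloor b/2\rfloor<h$. Form a symbol with
the entries $a,a+h,\ldots,a+(k-1)h$. Place them all in the first row if $\eta=1$,
and alternately in the two rows, beginning with the first, if $\eta=-1$. If
necessary, add an entry $0$ to the second row, so that the number of entries is
even exactly when $H$ is orthogonal of even dimension. For this symbol
$|2\zeta_j-\kappa_j|\le2$ for $j\le k$, and $\zeta_j=0$ for $j>k$. So its rank
$m$ satisfies $48\le2m\le n-48$. It labels a unipotent character $\psi$ of a
group $C$ of rank $m$ in the same series as $H^*$; in even-dimensional
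orthogonal type, the sign of $C$ is determined by the symbol. Again
\eqref{eq:psi} holds by Lemma~\ref{lem:unip}.

By the hook formula \cite{Ol}, the $p$-part of $|C|/\psi(1)$ is that of
$\prod(q^j-1)\prod(q^j+1)$. The first product is over the pairs $(z,j)$ where $z$
is an entry, $1\le j\le z$, and $z-j$ is missing from the row of $z$. The second
is over those where $z-j$ is missing from the other row. If
$q^j\equiv\pm1\pmod p$ then $j=ih$ and $q^j\equiv\eta^i$. By construction, $z-j$
then lies in the row of $z$ if $\eta^i=1$, and in the other row if $\eta^i=-1$.
So $\psi$ has $p$-defect zero.

It remains to find $T$, of rank $l=r-m\ge23$. In even-dimensional orthogonal type
the product $\tau$ of its cycle signs is prescribed by $H^*$ and $C$; in the
other types put $\tau=1$. If $q^l\not\equiv\tau\pmod p$, take a single cycle of
sign $\tau$. Otherwise choose a sign $\tau_1\not\equiv q^7\pmod p$, and take
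cycles of lengths $7$ and $l-7$ with signs $\tau_1$ and $\tau\tau_1$. In both
cases $p\nmid|T|$. Let $x$ be the square of a product of generators of the cyclic
factors of $T$. On a cycle of length $j$ its eigenvalues have order
$(q^j\pm1)/(2,q-1)>q^{j-1}+1$. So these $2j$ eigenvalues are distinct and
different from $\pm1$. Different cycles give different orders. Thus $x$ has the
connected centraliser $T\times C$.
\end{proof}

\section{Proofs of the main results}   \label{sec:main}

\begin{proof}[Proof of Theorem~$\ref{thm:B}$]
By Lemma~\ref{lem:w}(a) and Propositions~\ref{prop:odd} and~\ref{prop:two},
\begin{equation}   \label{eq:An}
 w(A_n)\ge\tfrac12(n/54p)^{n/2}\ge(n/128p)^{n/2}.
\end{equation}
The upper bound follows from Proposition~\ref{prop:altup} by restriction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:C}$]
The upper bounds are in Proposition~\ref{prop:upper}. For the lower bounds, let
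$\nu$ be as in Proposition~\ref{prop:lower}. If $e=1$ then $\nu$ has steps at
most $3$, so $\|\nu\|=O(n^{3/2})$ by Lemma~\ref{lem:part}(a). Let $e>1$. In each
$e$-fold union $\mu\cup\cdots\cup\mu$ making up $\nu$, replace one copy of $\mu$
by $\mu^-$. This lowers $\|\nu\|$ by at most $2n$, and by
Lemma~\ref{lem:part}(b) the result has steps at most $e-1$. So
$\|\nu\|\le\si_e(n)+2n$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:D}$]
In the defining characteristic $d_p(G)=|G|_p=|G|^{1/2+o(1)}$. In the other cases
\eqref{eq:An}, Proposition~\ref{prop:lower} and Lemma~\ref{lem:part}(a) give
$w(G)\ge|G|^{1/2-o(1)}$, since a good partition has steps at most $p+1$. With the
upper bounds in Theorems~\ref{thm:B} and~\ref{thm:C} this proves the first
assertion, and (a) follows by Brauer reciprocity. For (b), note that the
projective cover of the trivial module is a summand of the permutation module on
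the cosets of a maximal unipotent subgroup.
\end{proof}

\begin{prop}   \label{prop:simple}
 There is an absolute constant $c_0$ such that, for every non-abelian simple
 group $L$ of order divisible by $p$:
 \begin{enumerate}[\rm(a)]
  \item $|\Out(L)|\le\delta(L)^{c_0}$;
  \item $|L|\le\delta(L)^{p+c_0}$, unless $L$ is of Lie type in
   characteristic $p$.
 \end{enumerate}
\end{prop}

\begin{proof}
We use Lemma~\ref{lem:delta}(b) throughout. As $\delta(L)\ge2$, any finite set of
groups may be ignored. The bounds of \cite{LS} give $|\Out(L)|\le\ell(L)^{O(1)}$
for all $L$, which proves (a). They also give $|L|\le\ell(L)^{O(1)}$ for the
exceptional groups and for the classical groups of dimension less than $10$.

Let $L$ be classical of dimension $n\ge10$ over $\FF_q$, with $p\nmid q$. If $L$
is linear or unitary then $\ell(L)\ge q^{n-2}$ and $|L|\le q^{n^2}$. Otherwise
$\ell(L)\ge q^{n/2-1}$ and $|L|\le q^{n(n+1)/2}$. So $|L|\le\ell(L)^{n+4}$, and we
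may assume that $n-p$ exceeds any given absolute constant. A good partition has
steps at most $p+1$. So Proposition~\ref{prop:lower} and Lemma~\ref{lem:part}(a)
give
$$\log_qw(L)\ge n(n-p)/8-O(n)\ge n(n-p)/16.$$
If $n-p\ge32$ then $(p+32)(n-p)\ge32n$. Hence
$\delta(L)^{p+32}\ge q^{n^2}\ge|L|$.

Finally let $L=A_n$ with $n$ large. If $n\le p+24$ then
$|L|\le(n-1)^n\le\ell(L)^{p+24}$. If $n\ge p^2$ then $w(L)\ge n^{n/8}$ by
\eqref{eq:An}, so $|L|\le\delta(L)^{16}$.

In the remaining case $p$ is large. Put $m=p+24$. If $\lam\vdash m$ and
$\lam_1\ge m-12$, then $\lam$ has exactly one rim $p$-hook, and it lies in the
first row. So $\chi^\lam$ is positive on $p$-cycles, and so is its product with
the sign character. For large $m$, all other irreducible characters of $S_m$
have degree at least $m^{12}$ \cite{Ra}. Hence $w(S_m)\ge p^{12}$. By
Lemma~\ref{lem:w},
$$\delta(L)^2\ge w(A_n)\ge\tfrac12\,p^{12\lfloor n/m\rfloor}\ge p^{4n/p}.$$
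So $\delta(L)^p\ge p^{2n}\ge n^n\ge|L|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:A}$]
The character $\chi$ is admissible. Put $d=\chi(1)$ and $\bar G=G/O_{p'}(G)$.
Then $|\bar G|_p\le d$. By Lemma~\ref{lem:delta}(a) we also have
$\prod_L\delta(L)\le\delta(G)\le d$, where $L$ runs over the factors of a
composition series of $\bar G$. We divide these factors into three classes.

The factors which are cyclic of order $p$ or of Lie type in characteristic $p$
satisfy $|L|\le|L|_p^3$, so their orders have product at most $d^3$. For the
other factors of order divisible by $p$, the product is at most $d^{\,p+c_0}$ by
Proposition~\ref{prop:simple}(b). For the remaining factors it is $a(\bar G)$,
which is at most $d^{\,2+c_0}$ by Lemma~\ref{lem:coprime} and
Proposition~\ref{prop:simple}(a). So the theorem holds with $c=2c_0+5$.
\end{proof}

\begin{rem}   \label{rem:sharp}
Let $p>2$ and let $q$ be a prime which is a primitive root modulo $p$. The simple
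group $G=\SL_p(q)$ has an irreducible character $\chi$ of degree
$(q^p-q)/(q-1)$, and it has $p$-defect zero. As $q\to\infty$,
$$\log|G|/\log\chi(1)\to(p^2-1)/(p-1)=p+1.$$
For $p=2$ the Steinberg characters of the groups $\SL_2(2^f)$ give the same
limit. So the exponent in Theorem~\ref{thm:A} is optimal up to the additive
constant, even for irreducible $\chi$. The $2$-vanishing characters of $S_n$ of
degree $2^{n-1}$ constructed in \cite[\S6.2]{MZ} show that for $p=2$ no power of
the degree of a $2$-vanishing character bounds $|G:O_{2'}(G)|$.
\end{rem}

\end{document}
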